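\documentclass{amsart}
\usepackage{amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Gor}{Gor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}

\title{Sums of Squares, Hankel Index and Real Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hankel index of a real variety $X$ is the least rank of a linear inequality that holds for sums of squares on $X$ but fails for some nonnegative quadric. We show that in high degree it is governed by the real curves on $X$. Let $\gamma$ be the least degree of a totally real curve of positive genus on $X$, and $g$ the largest genus in that degree. For large $d$, the Hankel index of the $d$-th Veronese embedding of $X$ lies between $\gamma d-2g$ and $\gamma d-g-1$, and it equals $\gamma d-2g$ if one of these extremal curves is smooth. The proof rests on an analogue for curves of the flat extension theorem. For ternary forms of every degree, we determine all ranks and all Hilbert functions of extreme rays of the Hankel spectrahedron. This answers two questions of Blekherman and Sinn. Finally, we show that their conjecture on the algebraic boundary of the sums of squares cone holds up to degree $10$ and fails in every higher even degree.
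\end{abstract}

\maketitle

\section{Introduction}

Since Hilbert it has been known that a nonnegative polynomial need not be a sum of squares. Every such failure is certified by a linear inequality, and one would like to know where these inequalities come from. Let $X\subseteq\PP^n$ be a real projective variety with coordinate ring $R(X)$. For us varieties are reduced but may be reducible, and $X$ is \emph{totally real} if its real points are Zariski dense. Consider the cones
\begin{align*}
P_X&:=\{f\in R(X)_2\mid f\ge0\text{ on }X(\RR)\},\\
\Sigma_X&:=\{f\in R(X)_2\mid f\text{ is a sum of squares of linear forms}\}.
\end{align*}
Forms of degree $2d$ on $X$ are treated by passing to the Veronese embedding $\nu_d(X)$. For totally real $X$, the two cones agree exactly when $X$ is $2$-regular \cite{BSmV,BSiV}. The dual cone $\Sigma_X^\star$, called the \emph{Hankel spectrahedron}, consists of the functionals $\ell$ for which the quadratic form $f\mapsto\ell(f^2)$ is positive semidefinite. The \emph{rank} of $\ell$ is the rank of this form.

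\begin{definition}[\cite{BSiV,BCJ}]
The \emph{Hankel index} $\eta(X)$ is the least rank of an extreme ray of $\Sigma_X^\star$ that does not lie in $P_X^\star$.
\end{definition}

Thus a positive semidefinite moment matrix on $X$ of rank less than $\eta(X)$ comes from a measure, and a semidefinite relaxation that returns such a matrix is exact.

Blekherman \cite{B15} proved that $\eta(\nu_d(\PP^n))=3d-2$ for $n\ge2$ and $d\ge3$. Blekherman, Sinn and Velasco \cite{BSiV} proved the general bound $\eta(X)\ge\alpha(X)+1$, where the Green--Lazarsfeld index $\alpha(X)$ is the largest $p$ such that $X$ has property $N_{2,p}$. They also found several families where equality holds. Blekherman, Chen and Jung \cite{BCJ} showed that the bound can be far from sharp, by computing $\eta$ for projections of rational normal curves from a point. Their result leaves open what the Hankel index measures on a general variety. We answer this in high degree.

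A \emph{curve} is a variety of pure dimension one. The \emph{genus} of a connected totally real curve $C$ is $h^1(\OO_C)$.

\begin{definition}
Let $\gamma(X)$ be the least degree of a connected totally real curve of positive genus in $X$. Let $g(X)$ be the largest genus of such a curve of degree $\gamma(X)$. Such curves of degree $\gamma(X)$ and genus $g(X)$ are called \emph{extremal}.
\end{definition}

The number $\gamma(X)$ is finite for every totally real $X$ of dimension at least two (Remark \ref{rem:finite}).

\begin{theorem}\label{thm:main}
Let $X\subseteq\PP^n$ be a totally real variety whose ideal is generated in degrees at most $m$. Suppose that $\gamma=\gamma(X)$ is finite, and put $g=g(X)$. For $d\ge\max(2m,\gamma^2)$,
\[
\gamma d-2g\ \le\ \eta(\nu_d(X))\ \le\ \gamma d-g-1 .
\]
If some extremal curve is smooth, then $\eta(\nu_d(X))=\gamma d-2g$ for all sufficiently large $d$.
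\end{theorem}

The two bounds coincide when $g=1$. When $g\ge2$ and all extremal curves are singular, we determine the constant term only within the stated range. The theorem also explains one way in which $\eta$ and $\alpha$ differ: curves without enough real points constrain the syzygies of $\nu_d(X)$, but not its Hankel index. As a result, $\eta/\alpha$ is unbounded even on smooth arithmetically Cohen--Macaulay surfaces (Example \ref{ex:fermat}).

Theorem \ref{thm:main} comes from a description of all extreme rays of small rank, with bounds that do not depend on the number of variables. Write $\Sigma_d^\star$ for the Hankel spectrahedron of $\nu_d(\PP^n)$, and say that $\ell\in\Sigma_d^\star$ is \emph{supported} on $Y\subseteq\PP^n$ if it vanishes on $I(Y)_{2d}$. Put
\[
\varphi(k):=kd-(k-1)(k-2),\qquad r_d:=\max_{k\in\mathbb Z}\varphi(k)=\left\lfloor\frac{(d+3)^2}{4}\right\rfloor-2 .
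\]

\begin{theorem}\label{thm:structure}
Let $d\ge3$, and let $\ell$ be an extreme ray of $\Sigma_d^\star$ of rank $r$, where $1<r<r_d$. Then $\ell$ is supported on a connected totally real curve $C$, of degree $k\le(d+1)/2$ and genus $g\ge1$, with
\[
\varphi(k)\le kd-2g\le r\le kd-g-1 .
\]
If $\ell$ is supported on a variety $X$ whose ideal is generated in degrees at most $(d+3)/2$, then $C\subseteq X$.
\end{theorem}

For ternary forms we can describe the whole range of ranks. Each $\ell$ defines a graded Gorenstein algebra $A$ (Section \ref{sec:gor}). Its Hilbert function is symmetric about $d$, so it is determined by the sequence $h(\ell)=(h_0,\dots,h_d)$, where $h_j=\dim A_j-\dim A_{j-1}$. The rank of $\ell$ is $h_0+\dots+h_d$. Blekherman and Sinn \cite{BS} found the ranks of extreme rays for $d\le6$, and noticed that $17$ is missing for $d=6$. They asked which ranks and which Hilbert functions occur in general.

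Call a sequence of positive integers $(h_0,\dots,h_d)$ \emph{admissible} if
\begin{enumerate}
\item it begins $1,2,\dots,k$, possibly repeats $k$ several times, and then strictly decreases, and
\item either $h_{d-1}\ge h_d+3$, or $(h_{d-1},h_d)=(3,1)$.
\end{enumerate}

\begin{theorem}\label{thm:ternary}
Let $n=2$ and $d\ge3$. The sequences $h(\ell)$ of the extreme rays of $\Sigma_d^\star$ of rank greater than one are exactly the admissible sequences. The ranks of extreme rays are exactly $1$, $3d-2$, and the integers in
\[
\bigcup_{4\le k\le(d+3)/2}\Big[\varphi(k),\ kd-\tbinom{k-1}{2}-2\Big]\ \cup\ \Big[r_d,\ \tbinom{d+2}{2}-4\Big].
\]
\end{theorem}

For example, for $d=10$ the ranks are $1,28,34,35$ and $38,\dots,62$.

The third and last question of \cite{BS} concerns the \emph{algebraic boundary} of the cone of sums of squares, that is, the Zariski closure of its boundary. For ternary sextics it was determined in \cite{BHORS}. Let $\Gor(T)$ be the variety of Gorenstein ideals with Hilbert function $T$. Blekherman and Sinn conjectured that $\Gor(T)$ is projectively dual to a component of the algebraic boundary whenever $T$ comes from an extreme ray. They also conjectured that there are exactly six components for $d=5$.

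\begin{theorem}\label{thm:boundary}
For ternary forms of degree $2d\ge6$, the first conjecture holds if and only if $d\le5$. The second conjecture is true. The number of irreducible components of the algebraic boundary is at least the number of partitions of $d-3\lceil d/5\rceil$, so it grows faster than any polynomial in $d$.
\end{theorem}

The main technical step is Theorem \ref{thm:flat}. By the flat extension theorem of Curto and Fialkow \cite{CF}, if the ranks of the truncations of a moment matrix stop growing, then its kernel defines finitely many real points. We show that if the ranks grow twice in a row by the same small amount, then the kernel in low degree generates the real radical ideal of a one-dimensional variety. Other criteria in positive dimension are given in \cite{MWZ,BM}.

Several of our methods have precedents. Extracting a curve from maximal growth of a Hilbert function is a known technique \cite{BGM}, and it has been applied to Gorenstein ideals in Noether--Lefschetz theory \cite{Otw}. Here positivity supplies a Lefschetz element and forces the curve to be reduced and totally real. Condition (1) above is the ``decreasing type'' condition known from points in uniform position and from Gorenstein domains \cite{MR,DV}.

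Section \ref{sec:gor} contains background, and Section \ref{sec:curves} passes from Hilbert functions to curves. Section \ref{sec:examples} illustrates Theorem \ref{thm:main} on surfaces. Section \ref{sec:construction} constructs rays, and Section \ref{sec:lower} completes the proofs of Theorems \ref{thm:main} and \ref{thm:structure}. Ternary forms are treated in Section \ref{sec:ternary}.

\section{Gorenstein Ideals and Ranks}\label{sec:gor}

Let $S=\RR[x_0,\dots,x_n]$ and $d\ge3$, and let $0\ne\ell\in\Sigma_d^\star\subseteq S_{2d}^*$. The \emph{Gorenstein ideal} $I$ of $\ell$ is given by
\[
I_j:=\{f\in S_j\mid\ell(fS_{2d-j})=0\}\quad(j\le2d),\qquad I_j:=S_j\quad(j>2d).
\]
Put $A:=S/I$ and $h_j:=\dim A_j-\dim A_{j-1}$. The kernel of $f\mapsto\ell(f^2)$ is $I_d$, so $\ell(ff')$ is an inner product on $A_d$. The functional $\ell$ is supported on $Y$ if and only if $I(Y)\subseteq I$. By definition,
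\begin{equation}\label{eq:socle}
f\in S_i,\quad i\le j\le2d,\quad fS_{j-i}\subseteq I\quad\Longrightarrow\quad f\in I.
\end{equation}

\begin{proposition}[\cite{B12,B15}]\label{prop:extreme}
The functional $\ell$ spans an extreme ray of $\Sigma_d^\star$ if and only if $I_dS_d$ is a hyperplane in $S_{2d}$. In that case, either $\ell$ has rank one and is evaluation at a real point, or $I_d$ is \emph{basepoint-free}, meaning that it has no common zero in $\PP^n(\CC)$.
\end{proposition}

\begin{remark}\label{rem:face}
Suppose that $I(X)$ is generated in degrees at most $d$. Then $\Sigma^\star_{\nu_d(X)}$ consists of the $\ell\in\Sigma_d^\star$ with $\ell(f^2)=0$ for all $f\in I(X)_d$, so it is a face of $\Sigma_d^\star$. Its rays of rank one are evaluations at points of $X(\RR)$. Hence $\eta(\nu_d(X))$ is the least rank greater than one of an extreme ray of $\Sigma_d^\star$ supported on $X$.
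\end{remark}

\subsection{Consequences of positivity}
The argument for part (2) below is the one used for flat bilinear forms in \cite{Moore}.

\begin{lemma}\label{lem:positive}
\textup{(1)} If $f_1,\dots,f_s\in S_j$, $j\le d$, and $\sum f_i^2\in I$, then every $f_i$ lies in $I$.

\textup{(2)} For general $x\in S_1$, multiplication $x:A_j\to A_{j+1}$ is injective for all $j<d$.
\end{lemma}

\begin{proof}
(1) For $q\in S_{d-j}$ we have $\sum\ell((f_iq)^2)=0$. So $f_iq\in I_d$, and \eqref{eq:socle} applies.

(2) By \eqref{eq:socle} it suffices to treat $j=d-1$. Choose $x$ so that $x:A_{d-1}\to A_d$ has the largest possible rank, and suppose $xf=0$. For each $y\in S_1$ we have $yf=xq$ for some $q\in A_{d-1}$, since otherwise $x+\epsilon y$ would have larger rank for small $\epsilon\ne0$. Then $\ell((yf)^2)=\ell(xf\cdot yq)=0$, so $yf=0$. By \eqref{eq:socle}, $f=0$.
\end{proof}

In particular, $h_j=\dim(A/xA)_j$ for $j\le d$.

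\subsection{Classical tools}
We will use the following four results.

\begin{enumerate}
\item[(A)] (Macaulay, Gotzmann; see \cite[Appendix C]{IK}.) Let $B=S/J$, with $J$ homogeneous and $\dim B_j=k\le j$. Then $\dim B_{j+1}\le k$. If equality holds and $J$ is generated in degrees at most $j$, then $J$ is $j$-regular and $\dim B_t=k$ for all $t\ge j$.
\item[(B)] (Bayer--Stillman \cite[Theorem 1.10]{BaS}.) Let $J$ be generated in degrees at most $j$, and let $x\in S_1$. If $(J:x)_j=J_j$ and $J+(x)$ is $j$-regular, then $J$ is $j$-regular.
\item[(C)] (Hilbert \cite{Hil}; see also \cite{B15}.) If $G$ is a nonnegative ternary form of degree $2e\ge4$, then $GH$ is a sum of squares for some nonzero form $H$ of degree $2e-4$.
\item[(D)] (Gruson--Lazarsfeld--Peskine \cite{GLP}.) The ideal of a reduced, possibly reducible, curve of degree $k$ is $k$-regular.
\end{enumerate}
If $I(Y)$ is $j$-regular, then $R(Y)_t=H^0(\OO_Y(t))$ and $H^1(\OO_Y(t))=0$ for $t\ge j$. Also, a connected totally real curve of degree $k$ has genus at most $\binom{k-1}{2}$, because it maps finitely and birationally onto a plane curve of degree $k$.

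\section{From Hilbert functions to real curves}\label{sec:curves}

We keep the notation of Section \ref{sec:gor}. By (A), as soon as $h_j\le j$, the sequence $h_j,\dots,h_d$ is nonincreasing.

\begin{definition}
An index $j<d$ is a \emph{plateau of height $k$} if $h_j=h_{j+1}=k$ and $1\le k\le j$.
\end{definition}

\subsection{A flatness theorem for curves}

\begin{theorem}\label{thm:flat}
Let $0\ne\ell\in\Sigma_d^\star$, and let $j$ be a plateau of height $k$. Then $I_{\le j}$ generates the ideal of a totally real variety $Y$, which is the disjoint union of a curve of degree $k$ and finitely many points. The ideal $I(Y)$ is $j$-regular, and it agrees with $I$ in degrees at most $j+1$.
\end{theorem}

\begin{proof}
Let $J$ be the ideal generated by $I_{\le j}$. Choose $x$ as in Lemma \ref{lem:positive}(2), and general enough to be a nonzerodivisor modulo the saturation $J^{\rm sat}$. The algebra $S/(J+(x))$ has dimension $k$ in degree $j$, and dimension at least $h_{j+1}=k$ in degree $j+1$. By (A), it has dimension $k$ in all degrees $t\ge j$, and $J+(x)$ is $j$-regular. Since $(J:x)_j\subseteq(I:x)_j=I_j=J_j$, (B) shows that $J$ is $j$-regular. So $J$ agrees with $J^{\rm sat}$ in degrees at least $j$, and then in all degrees by \eqref{eq:socle}.

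Thus $J$ is the saturated ideal of an $\RR$-scheme $Y$ with $\dim R(Y)_t-\dim R(Y)_{t-1}=k$ for $t\ge j$. So $Y$ has dimension one and degree $k$, and $J_{j+1}=I_{j+1}$. By regularity $H^0(\OO_Y(j))=R(Y)_j=A_j$. Lemma \ref{lem:positive}(1) now gives
\begin{equation}\label{eq:real}
f_i\in H^0(\OO_Y(j)),\quad\textstyle\sum f_i^2=0\quad\Longrightarrow\quad f_i=0\ \text{ for all }i.
\end{equation}

We first consider a closed associated point $p$ of $Y$. If $\OO_{Y,p}$ is not a field, then a nonzero element of its socle has square zero. It extends by zero to a section of $\OO_Y(j)$, contradicting \eqref{eq:real}. If $\OO_{Y,p}=\CC$, the elements $1$ and $\sqrt{-1}$ contradict \eqref{eq:real} in the same way. Hence $Y=C\sqcup Z$, where $Z$ is a finite set of reduced real points and $C$ has no closed associated points. Multiplying by a power of $x$ and extending by zero on $Z$, we see that \eqref{eq:real} also holds in $R(C)_t$ for every $t\le j$.

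It remains to show that $C$ is reduced and totally real. Choose $y\in S_1$ such that $x$ and $y$ have no common zero on $C$. Then $R(C)$ is a finite torsion-free $\RR[x,y]$-module of rank $k$. It embeds in the $k$-dimensional algebra $E:=R(C)\otimes_{\RR[x,y]}\RR(x,y)$. For $z\in S_1$, let $F$ be the minimal polynomial of $z\in E$ over $\RR(x,y)$. By Gauss's lemma, $F$ lies in $\RR[x,y,T]$ and generates the kernel of the map $\RR[x,y,T]\to R(C)$ sending $T$ to $z$. So $F$ is a ternary form of degree at most $k$.

We claim that each irreducible factor $G$ of $F$ is simple and changes sign. If $G^2$ divides $F$, then $F$ divides $(F/G)^2$. If $\pm G$ is nonnegative, then a nonzero multiple of $G$ equals $\sum t_i^2$, for forms $t_i$ of a common degree less than $\deg G$. This is clear for $\deg G=2$, and follows from (C) otherwise. Then $F$ divides $\sum(t_iF/G)^2$. In both cases a sum of squares of nonzero elements of $R(C)_t$ vanishes for some $t<\deg F\le j$. This contradiction proves the claim.

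So $E$ is generated by elements with squarefree minimal polynomials, and hence is reduced. Therefore $C$ is reduced. A general $z\in S_1$ generates $E$, and then $(x:y:z)$ maps $C$ birationally onto the plane curve $F=0$. Each factor of $F$ changes sign, so it has infinitely many real zeros in $\PP^2$. Thus every component of $C$ has infinitely many real points.
\end{proof}

\subsection{Basepoint-free kernels}

\begin{proposition}\label{prop:bpf}
In Theorem \ref{thm:flat}, suppose that $I_d$ is basepoint-free. Then $Y$ is a curve, and $\ell$ is not supported on a proper subcurve of $Y$. All plateaus give the same curve, and so they have the same height.
\end{proposition}

\begin{proof}
Suppose that $p$ is an isolated point of $Y$, and let $0\ne e\in R(Y)_j$ vanish on the rest of $Y$. The functional $f\mapsto\ell(x^{d-j}ef)$ on $S_d$ is a multiple of evaluation at $p$. It is nonzero, since $x^{d-j}e\ne0$ in $A_d$. It vanishes on $I_d$, so $p$ is a basepoint, a contradiction.

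Suppose that $\ell$ is supported on a subcurve $Y'\subseteq Y$. By (D), $I(Y')$ is generated in degrees at most $j$. So $I(Y')\subseteq I$ forces $I(Y')\subseteq I(Y)$, that is, $Y'=Y$. This applies in particular to the curve given by any later plateau.
\end{proof}

The first assertion of the next lemma is a form of the flat extension theorem.

\begin{lemma}\label{lem:tail}
If $I_d$ is basepoint-free, then $h_d\ge1$ and $(h_{d-1},h_d)\ne(2,1)$.
\end{lemma}

\begin{proof}
Choose coordinates so that $x_0$ satisfies Lemma \ref{lem:positive}(2). In the Euclidean space $V=A_d$, put $V'=x_0A_{d-1}$ and $V''=x_0^2A_{d-2}$. For $1\le i\le n$, define $M_i:V'\to V$ by $M_i(x_0f)=x_if$. Then $\langle M_iv,w\rangle=\langle v,M_iw\rangle$ for $v,w\in V'$, so $M_i$ extends to a self-adjoint operator on $V$. For any such extensions, the skew operator $K_{ij}:=[M_i,M_j]$ satisfies
\begin{equation}\label{eq:comm}
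K_{ij}V''=0,\qquad\langle K_{ij}V',V'\rangle=0.
\end{equation}
The second identity holds because $\langle M_ix_0f,M_jx_0f'\rangle=\ell(x_ix_jff')$ is symmetric in $i$ and $j$.

The extensions cannot all commute. Indeed, they would then have a common eigenvector $v$, with eigenvalues $p_1,\dots,p_n$. The class of $f\in S_d$ in $V$ is $f(1,M_1,\dots,M_n)x_0^d$, so $\langle f,v\rangle=f(1,p)\langle x_0^d,v\rangle$. Since $v\ne0$, the point $(1:p)$ would be a basepoint of $I_d$. By \eqref{eq:comm}, this rules out $h_d=0$.

Now suppose that $(h_{d-1},h_d)=(2,1)$. We will find commuting extensions. Write $V'=V''\perp U$ and $V=V'\perp\RR e$, with $\dim U=2$ and $e$ a unit vector. Then $M_ie=a_i+c_ie$, where $a_i\in U$ is determined by self-adjointness and $c_i\in\RR$ is ours to choose. By \eqref{eq:comm}, the vector
\begin{equation}\label{eq:u}
u_{ij}:=K_{ij}e=M_ia_j-M_ja_i+c_ja_i-c_ia_j
\end{equation}
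lies in $U$, and $K_{ij}v=-\langle u_{ij},v\rangle e$ for $v\in V'$. So we must make every $u_{ij}$ vanish.

If the $a_i$ do not span $U$, then after a linear change of $x_1,\dots,x_n$ we have $a_i=0$ for $i\ge2$. The nonzero functional $\langle e,\cdot\rangle$ on $S_d$ then kills $x_iS_{d-1}$ for all $i\ne1$. It is therefore a multiple of a point evaluation, which gives a basepoint. So we may assume that $a_1,a_2$ is a basis of $U$ and that $a_i=0$ for $i\ge3$.

By \eqref{eq:u}, $u_{ij}=0$ for $i,j\ge3$, and we can choose $c_1,c_2$ so that $u_{12}=0$. For $i\ge3$, the Jacobi identity then gives $[M_1,K_{2i}]=[M_2,K_{1i}]$. Evaluating the quadratic forms of both sides at $w\in U$, we get
\[
\langle a_1,w\rangle\langle u_{2i},w\rangle=\langle a_2,w\rangle\langle u_{1i},w\rangle .
\]
By unique factorization, $u_{1i}=\lambda a_1$ and $u_{2i}=\lambda a_2$ for some $\lambda\in\RR$. Replacing $c_i$ by $c_i-\lambda$ makes both vanish.
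\end{proof}

\section{Two Examples}\label{sec:examples}

Before proving Theorem \ref{thm:main}, we apply it to surfaces in $\PP^3$.

\begin{example}
Let $X$ be a smooth surface of degree $m\ge4$ with real points, whose complex Picard group is generated by the hyperplane class. The curves of least degree on $X$ are the plane sections, and some of these are smooth with real points. Hence
\[
\eta(\nu_d(X))=md-(m-1)(m-2)\qquad\text{for }d\gg0.
\]
\end{example}

\begin{example}\label{ex:fermat}
Let $m\ge4$ be even, and let $X$ be the surface $x^m+y^m+z^m=w^m$. Each $\nu_d(X)$ is smooth and arithmetically Cohen--Macaulay. We claim that for $d\gg0$,
\[
\alpha(\nu_d(X))\le3d-3,\qquad\eta(\nu_d(X))\ge\frac{m+1}{3}\,d-O(1).
\]

The plane $z=w$ meets $X$ in $m$ complex lines. A general form of degree $d$ cuts three of these lines in $3d$ points. Their images span a $\PP^{3d-2}$, which meets $\nu_d(X)$ in no other point. Under property $N_{2,p}$, a finite section by a linear space of dimension at most $p$ is linearly independent \cite[Theorem 1.1]{EGHP}. This gives the first inequality.

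The real locus of $X$ misses the plane $w=0$, so $X$ contains no real line. For the second inequality it therefore suffices to show that an irreducible complex curve $D\subset X$ of degree $e\ge2$ has $e\ge(m+1)/3$. This is a known Wronskian estimate (cf.\ \cite{Sal}). If a coordinate vanishes on $D$, then $e=m$. Otherwise, consider the four $m$-th powers on the normalization of $D$, whose canonical degree is at most $e(e-3)$.

If they span a three-dimensional space, then any three of them form a basis. At each point we compute the Wronskian from a basis that omits a nonvanishing coordinate. Counting its zeros gives $4e(m-2)\le3me+3e(e-3)$, so $e\ge(m+1)/3$. If they span a pencil and three of them are pairwise independent, then Riemann--Hurwitz gives $3e(m-1)\le2me+e(e-3)$, so $e\ge m$. In the remaining case the coordinates fall into at most two proportionality classes, and $D$ would be a line.
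\end{example}

\section{Construction of rays}\label{sec:construction}

\subsection{Points with one relation}
The following construction goes back to Hilbert. In this form it is due to Blekherman \cite{B12}; see also \cite{BSmV,BS,BCJ}. We fix affine representatives of all points.

\begin{lemma}\label{lem:circuit}
Let $Z$ be a set of at least three real points whose evaluations on $S_d$ satisfy a unique linear relation $\sum_{p\in Z}u_pf(p)=0$, and suppose that every $u_p$ is nonzero. Choose nonzero weights $w_p$, all but one positive, with $\sum u_p^2/w_p=0$. Put $\ell(q):=\sum w_pq(p)$. Then:
\begin{enumerate}
\item $\ell$ lies in $\Sigma_d^\star$ and has rank $|Z|-2$, and $I_d=I(Z)_d+\RR f_0$ for a form $f_0$ with no zero on $Z$;
\item $I_j=I(Z)_j$ for $j<d$;
\item if $I(Z)_dS_d=I(Z)_{2d}$, then $\ell$ is extreme.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The form $\sum w_pv_p^2$ on $\RR^Z$ has Lorentz signature. The image of $S_d$ in $\RR^Z$ is the orthogonal complement of the isotropic vector $(u_p/w_p)_p$. On this hyperplane the form is positive semidefinite, and its kernel is spanned by that vector. Let $f_0$ be a preimage of it.

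(2) Let $f\in I_j$ and $p\in Z$. Choose a linear form $y$ that is nonzero at $p$ and vanishes at another point of $Z$. By (1), $y^{d-j}f\in I(Z)$, so $f(p)=0$.

(3) A functional that kills $I_dS_d$ kills $I(Z)_{2d}$, so it has the form $q\mapsto\sum w'_pq(p)$. It also kills $f_0S_d$, so $(w'_pf_0(p))_p$ is proportional to $u$. Hence $w'$ is proportional to $w$, and Proposition \ref{prop:extreme} applies.
\end{proof}

\subsection{Rays on curves}

\begin{proposition}\label{prop:upper}
Let $C\subseteq\PP^n$ be a connected totally real curve of degree $k$ and genus $g\ge1$. Then $\eta(\nu_d(C))\le kd-g-1$ for $d\ge k$. If $C$ is smooth, then $\eta(\nu_d(C))\le kd-2g$ for $d\gg0$.
\end{proposition}

\begin{proof}
Since $H^1(\OO_C)\ne0$, the curve $\nu_d(C)$ is not $2$-regular. So its cones of nonnegative quadrics and sums of squares differ \cite[Section 3]{BSiV}, and there is an extreme ray of rank greater than one supported on $C$. Its kernel is basepoint-free, so it has dimension at least two in $R(C)_d$. By (D), $\dim R(C)_d=kd-g+1$. This proves the first bound.

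Now let $C$ be smooth, with hyperplane class $H$ and canonical class $K$. By a theorem of Scheiderer \cite[Theorem 2.7]{Sch}, every real divisor of sufficiently large degree is linearly equivalent to a sum of real points. Fix a sum $D_0$ of $g$ distinct real points with $h^0(K-D_0)=0$. For $d\gg0$ we have $dH-K\sim D_0+D_1$, where $D_1$ is a sum of real points. Put $N=kd-2g+2$. The Abel map on $C(\RR)^N$ is a submersion at $(D_0,D_1)$, so its fiber there has dimension $N-g=\dim|dH-K|$. Hence sums of real points are Zariski dense in the very ample system $|dH-K|$, and one of them is a reduced divisor $Z$.

We have $h^1(dH-Z)=h^1(K)=1$, and $h^1(K+p)=0$ for $p\in Z$. So Lemma \ref{lem:circuit} applies, and it gives a functional of rank $kd-2g$ supported on $C$. Since $|K|$ is basepoint-free, $I(Z)_d$ has no common zero on $C\setminus Z$. So $I_d$ has no common zero on $C$. When we write the functional as a sum of extreme rays, each has rank at most $kd-2g$, and none is a point evaluation.
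\end{proof}

\begin{remark}\label{rem:finite}
Let $X$ be totally real of dimension at least two. Take two smooth real points on a component of largest dimension. By Bertini's theorem, general real hypersurfaces of large degree through both points cut out on that component an irreducible curve which is smooth at them, and hence totally real. The union of two such curves has positive genus. So $\gamma(X)<\infty$.
\end{remark}

\subsection{Rays in the plane}

\begin{proposition}\label{prop:existence}
Let $S=\RR[x,y,z]$. Every admissible sequence $h$ is $h(\ell)$ for an extreme ray $\ell$ of $\Sigma_d^\star$.
\end{proposition}

\begin{proof}
Put $h':=(h_0,\dots,h_{d-1},h_d+1,1)$, extended by zero. We will find a set $Z$ of real points whose Hilbert function has first difference $h'$. Its evaluations on $S_d$ then satisfy a unique relation. If all coefficients of the relation are nonzero and $I(Z)_dS_d=I(Z)_{2d}$, then Lemma \ref{lem:circuit} finishes the proof.

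Put $\delta_t:=h'_{t-1}-h'_t$ for $t\ge0$. This sequence starts with $-1$'s, possibly continues with zeros, is then positive through $t=d+2$, and is zero afterwards. Its last nonzero terms are
\[
\delta_d=h_{d-1}-h_d-1,\qquad\delta_{d+1}=h_d,\qquad\delta_{d+2}=1.
\]
Form two lists $a_0\le\dots\le a_m$ and $b_1\le\dots\le b_m$ as follows. Each $t\ge1$ appears $|\delta_t-\delta_{t-1}|$ times, among the $a_j$ if $\delta_t>\delta_{t-1}$ and among the $b_i$ otherwise. Then
\[
(1-T)^2\sum h'_tT^t=1-\sum T^{a_j}+\sum T^{b_i},\qquad\#\{j\mid a_j\le t\}-\#\{i\mid b_i\le t\}=\delta_t+1.
\]
We have $a_m\le d+1$, $b_m=d+3$, and $b_i\le d+2$ for $i<m$. If $i<m$, then $\delta_{b_i}\ge1$, so at least $i+2$ of the $a_j$ are at most $b_i$. The two lists are disjoint, so $b_i>a_{i+1}$.

Consider the real vector space of matrices $\Psi$, with rows $1\le i\le m$ and columns $0\le j\le m$, whose $(i,j)$ entry is a form of degree $b_i-a_j$. If the maximal minors of $\Psi$ define a finite scheme $Z$, then by the Hilbert--Burch theorem the first difference of its Hilbert function is $h'$. We impose three conditions on $\Psi$.

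(a) \emph{$Z$ consists of distinct real points.} This condition is open in the Euclidean topology. To satisfy it, put a product $P_i$ of forms $y-cx$ in position $(i,i-1)$, and a product $Q_i$ of forms $z-cx$ in position $(i,i)$. Use distinct real constants $c$, and let all other entries be zero. Two of the minors are $\prod P_i$ and $\prod Q_i$, so $Z$ is a subscheme of a reduced real grid.

(b) \emph{The first $m-1$ rows are independent at every point of $\PP^2(\CC)$.} This condition is Zariski open. Since $b_i>a_{i+1}$, it is satisfied by placing positive powers of $x,y,z$ in positions $(i,i-1)$, $(i,i)$, $(i,i+1)$, and zeros elsewhere.

(c) Let $e$ be the number of $a_j$ equal to $d+1$. If $e=0$ we impose nothing. If $e>0$, then $e=2h_d+1-h_{d-1}$, and admissibility gives $e\le h_d-2$. So $h_d-1\ge e+1$ of the $b_i$ equal $d+2$. We require that \emph{the block formed by the last $e+2$ rows and the last $e$ columns have rank $e$ at every point of $\PP^2(\CC)$.} This condition is Zariski open, and it can be satisfied with three diagonals as in (b).

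A nonempty Euclidean open set is Zariski dense, so some $\Psi$ satisfies all three conditions.

The canonical module $\omega$ of $R(Z)$ is the cokernel of the map $\bigoplus S(a_j-3)\to\bigoplus S(b_i-3)$ given by $\Psi$. Its part of degree $-t$ is the space of relations among the evaluations on $S_t$, and $S$ acts by pointwise multiplication. The last generator is therefore the relation $u$ in degree $d$. By (b), $\omega/Su$ has finite length. So the support of $Su$ is all of $Z$, which means that every $u_p$ is nonzero.

Finally, let $M$ be the quotient of $I(Z)$ by the ideal generated by $I(Z)_{\le d}$. If $e=0$, then $M=0$. Otherwise $M$ is a quotient of the cokernel of the block in (c),
\[
S(-d-2)^{e+1}\oplus S(-d-3)\longrightarrow S(-d-1)^e .
\]
This cokernel has finite length, so the Buchsbaum--Rim complex resolves it \cite[Appendix A2.6]{Eis}. The last term of that complex is $S(-d-e-4)^e$, so the cokernel vanishes in degrees greater than $d+e+1$. Since $e\le h_{d-1}-5\le d-5$, we get $M_{2d}=0$.
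\end{proof}

\section{Lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By Proposition \ref{prop:extreme}, $I_d$ is basepoint-free, so $h_d\ge1$ by Lemma \ref{lem:tail}. A direct summation then shows that
\begin{equation}\label{eq:tent}
h_i\ge\min(i+1,\,d+2-i)\ \text{ for all }i<d\quad\Longrightarrow\quad r\ge r_d .
\end{equation}
Moreover, if $h_i>h_{i+1}>\dots>h_d$ for some $i<d$, then $h_{d-1}\ge3$ by Lemma \ref{lem:tail}, and so $h_i\ge d+2-i$. If there were no plateau, then $h$ would strictly decrease from any index $i$ with $h_i\le i$, and \eqref{eq:tent} would give $r\ge r_d$. So there is a plateau, of some height $k$.

Let $C$ be the curve given by Proposition \ref{prop:bpf}, and put $L=\OO_C(d)$. By regularity, $H^1(L)=0$, $R(C)_d=H^0(L)$, and $\ell$ is a functional on $R(C)_{2d}=H^0(L^2)$. If $C=C_1\sqcup C_2$, these spaces split accordingly. Then $\ell$ is a sum of elements of $\Sigma_d^\star$ supported on $C_1$ and on $C_2$. Being extreme, $\ell$ is supported on one of them, contrary to Proposition \ref{prop:bpf}. So $C$ is connected. Let $g$ be its genus.

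To estimate the rank, we write $\ell$ in terms of point evaluations, as in \cite{B15}. We may work over $\CC$. Choose $f,f'\in I_d$ with no common zero on $C$. They are independent in $H^0(L)$, so $r\le h^0(L)-2=kd-g-1$. The Koszul complex $0\to\OO_C\to L\oplus L\to L^2\to0$ gives an isomorphism
\[
H^0(L^2)\big/\big(fH^0(L)+f'H^0(L)\big)\ \cong\ H^1(\OO_C),
\]
which sends $q$ to the \v Cech class of $q/ff'$. Since $\ell$ is a nonzero functional on the left side, $g\ge1$. As $g\le\binom{k-1}{2}$, we also get $k\ge3$ and $\varphi(k)\le kd-2g$. By Serre duality there is a nonzero section $\sigma$ of the dualizing sheaf of $C$ with
\[
\ell(q)=\sum_{f(p)=0}\Res_p\frac{q\,\sigma}{ff'} .
\]

Replacing $f$ by $f+cf'$ does not change $\sigma$. The map $(f:f'):C\to\PP^1$ is finite of degree $kd$. So for general $c$, the zero set $\Gamma$ of $f$ consists of $kd$ distinct smooth points, and it avoids the isolated zeros of $\sigma$. Then $\ell(q)=\sum_{p\in\Gamma}w_pq(p)$, where $w_p=0$ exactly when $\sigma$ vanishes identically on the component through $p$. By Proposition \ref{prop:bpf} there is no such component, so $\sum w_pv_p^2$ is a nondegenerate form on $\CC^\Gamma$. The sequence $0\to\OO_C\to L\to L|_\Gamma\to0$ shows that the image of $H^0(L)$ in $\CC^\Gamma$ has codimension $g$. Restricting a quadratic form to a subspace of codimension $g$ lowers its rank by at most $2g$. Hence $r\ge kd-2g$.

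Let $t-1$ be the last plateau. Then $h_i\ge\min(i+1,k)$ for $i\le t$. From $t$ on, $h$ strictly decreases, so $h_i\ge d+2-i$ for $t\le i<d$. If $k\ge\lfloor(d+3)/2\rfloor$, then \eqref{eq:tent} gives $r\ge r_d$. So $k\le(d+1)/2$. We also have $k=h_t\ge d+2-t$, including when $t=d$, so $t\ge(d+3)/2$. The ideals $I$ and $I(C)$ agree in degrees at most $t$. Therefore any ideal contained in $I$ and generated in degrees at most $(d+3)/2$ is contained in $I(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bounds follow from Remark \ref{rem:face} and Proposition \ref{prop:upper}, applied to an extremal curve.

For the lower bound, let $\ell$ be an extreme ray supported on $X$ of rank $r=\eta(\nu_d(X))$. Since $d\ge\gamma^2$,
\[
1<r\le\gamma d-2<\gamma d+d-\gamma(\gamma-1)=\varphi(\gamma+1)\le r_d .
\]
Theorem \ref{thm:structure} gives a connected totally real curve $C\subseteq X$ of positive genus and of degree $k$, where $\gamma\le k\le(d+1)/2$ and $\varphi(k)\le r$. The function $\varphi$ increases up to $(d+3)/2$, so $k=\gamma$. The genus of $C$ is then at most $g$, and $r\ge\gamma d-2g$.
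\end{proof}

Theorem \ref{thm:structure} recovers Blekherman's gap $1<r<3d-2$, and shows that it is the first of a sequence of gaps.

\begin{corollary}
For all $n$ and all $d,k\ge3$, no extreme ray of $\Sigma_d^\star$ has rank strictly between $kd-2$ and $(k+1)d-k(k-1)$. If $n\ge3$ and $d$ is large relative to $k$, then both endpoints are ranks of extreme rays.
\end{corollary}

\begin{proof}
A ray in this range has rank $r<\varphi(k+1)\le r_d$. The degree $k'$ of its curve satisfies $r\le k'd-2$, so $k<k'\le(d+1)/2$. Then $r\ge\varphi(k')\ge\varphi(k+1)$, a contradiction. For the endpoints, apply Theorem \ref{thm:main} to a smooth elliptic curve of degree $k$ and to a smooth plane curve of degree $k+1$, both with real points.
\end{proof}

\section{Ternary forms}\label{sec:ternary}

From now on $n=2$. By the Buchsbaum--Eisenbud theorem \cite{BE}, $A$ has a minimal resolution
\[
0\to S(-2d-3)\to F_2=\bigoplus S(-p_i)\xrightarrow{\ \Phi\ }F_1=\bigoplus S(-q_i)\xrightarrow{\ (f_i)\ }S,
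\]
where $\Phi$ is skew-symmetric and $p_i+q_i=2d+3$. Writing $c_+=\max(c,0)$, we get
\begin{equation}\label{eq:h}
h_j=j+1-\sum_i(j+1-q_i)_++\sum_i(j+1-p_i)_+\qquad(j\le2d).
\end{equation}

\subsection{Hilbert functions and ranks}

\begin{proposition}\label{prop:necessary}
If $\ell$ is an extreme ray of rank greater than one, then $h(\ell)$ is admissible.
\end{proposition}

\begin{proof}
The space $I_d$ is basepoint-free. Let $k\le d$ be the least degree of a nonzero form in $I$. Then $h_j=j+1$ for $j<k$, and $k\ge h_k\ge\dots\ge h_d\ge1$ by (A) and Lemma \ref{lem:tail}. A repeated value less than $k$ in this tail would give a plateau. By Proposition \ref{prop:bpf}, $I$ would then contain the equation of a curve of degree less than $k$, which is impossible. This proves condition (1).

Call an index $i$ \emph{low} if $q_i\le d$, and \emph{high} if $p_i\le d$. No index is both. The high columns of $\Phi$ have nonzero entries only in low rows. At each point of $\PP^2(\CC)$, the kernel of $\Phi$ is spanned by the vector $(f_i)$. This vector has a nonzero low entry, because $I_d$ is basepoint-free. So the high columns are independent at every point. We obtain exact sequences of vector bundles
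\[
0\to\bigoplus_{\rm high}\OO(-p_i)\to\bigoplus_{\rm low}\OO(-q_i)\to\mathcal F\to0,\qquad0\to\mathcal N\to\mathcal F\to\OO\to0 .
\]
Let $J$ be the ideal generated by $I_{\le d}$. Taking cohomology gives injections $(S/J)_t\hookrightarrow H^1(\mathcal N(t))$. For $t=2d$ this map is bijective, since $H^1(\mathcal F(2d))$ embeds in $\bigoplus_{\rm high}H^2(\OO(2d-p_i))=0$.

Let $\rho$ be the rank of $\mathcal N$, and write $\det\mathcal N=\OO(-c)$. Then \eqref{eq:h} gives $h_j=c-(j+1)\rho$ for $j=d-1,d$. In particular, $\rho=h_{d-1}-h_d$. Since $H^1(\mathcal N)\supseteq(S/J)_0\ne0$, the bundle $\mathcal N$ is neither zero nor a line bundle. So $\rho\ge2$.

Suppose that $\rho=2$. Then $c=2d+2+h_d$ and $\mathcal N^*\cong\mathcal N(c)$. By Serre duality,
\[
\dim(S/J)_{2d}=h^1(\mathcal N(2d))=h^1(\mathcal N(h_d-1))\ge\dim(S/J)_{h_d-1}=\binom{h_d+1}{2},
\]
where the last equality holds because $h_d-1<k$. The left side equals $1$ by Proposition \ref{prop:extreme}. So $(h_{d-1},h_d)=(3,1)$, which proves condition (2).
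\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ternary}]
Propositions \ref{prop:existence} and \ref{prop:necessary} give the first assertion. It remains to list the sums of the admissible sequences.

An admissible sequence with maximum $k$, where $3\le k\le d$, arises from $(\min(i+1,k))_{0\le i\le d}$ by subtracting integers $1\le\lambda_1<\dots<\lambda_t\le k-1$ from its last $t\le d-k+1$ entries. Its sum is $N_k-|\lambda|$, where $N_k=kd+1-\binom{k-1}{2}$ and $|\lambda|=\sum\lambda_i$.

For $k=3$ the only choice is $\lambda=(2)$, which gives $3d-2$. For $k\ge4$, condition (2) implies that $|\lambda|\ge3$, and that $k-2$ and $k-1$ do not both occur in $\lambda$. So $|\lambda|\le\binom{k-1}{2}+1$, and the sum lies in $[\varphi(k),N_k-3]$. If $k>(d+3)/2$, the sum is also at least $r_d$, by \eqref{eq:tent}. Since $N_k-3\le N_d-3=\binom{d+2}{2}-4$, every rank is on the stated list.

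Conversely, fix $4\le k\le d$. We may take $\lambda=(c)$ with $3\le c\le k-1$. We may also take $\lambda=\mu\cup\{k-1\}$, where $\mu\subseteq\{1,\dots,k-3\}$ has at most $d-k$ elements. The sums of these sets $\mu$ form an interval starting at $0$, because we can lower the least element of $\mu$ by one, or delete it if it is $1$. So we obtain an interval of ranks that ends at $N_k-3$.

For $k\le(d+3)/2$ this interval starts at $\varphi(k)$. For larger $k$ it contains $N_k-(d-1)=N_{k-1}+3-k$, so it meets or adjoins the previous interval when $k\ge5$. Thus for $d\ge5$, the intervals with $\lfloor(d+3)/2\rfloor\le k\le d$ cover $[r_d,N_d-3]$. For $d=3$ the only sum is $7$, and for $d=4$ the sums are $10$ and $11$, as stated.
\end{proof}

\begin{remark}
The function $(1,3,6,10,14,16,14,\dots)$, listed for $d=5$ and rank $16$ in the introduction of the arXiv version of \cite{BS}, cannot come from an extreme ray. By Theorem \ref{thm:ternary}, the entries $14$ should be $15$.
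\end{remark}

\subsection{The algebraic boundary}
Let $\Sigma\subset S_{2d}$ be the cone of sums of squares. We view $\Gor(T)$ inside the complex projective space of functionals on $S_{2d}$. It is irreducible \cite{Die}. It is also smooth, with conormal space $(I^2)_{2d}$ at $I$ \cite[Theorems 3.9 and 4.21]{IK}. The following criterion uses the duality methods of \cite{Sinn,BS}.

\begin{lemma}\label{lem:criterion}
The components of the algebraic boundary of $\Sigma$ are exactly the duals of those $\overline{\Gor(T)}$ for which $T$ is the Hilbert function of an extreme ray and some $I\in\Gor(T)$ satisfies
\begin{equation}\label{eq:criterion}
(I^2)_{2d}=I_d\cdot I_d .
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:criterion} contains the right side and has constant dimension on $\Gor(T)$. So \eqref{eq:criterion} is a Zariski open condition.

Suppose that $T$ is as stated. On the real points of $\Gor(T)$ the rank is constant, so semidefiniteness is an open condition. Extremality is also open, by Proposition \ref{prop:extreme}. Since $\Gor(T)$ is smooth and irreducible, a nonempty Euclidean open set of its real points consists of extreme rays that satisfy \eqref{eq:criterion}. Consider the pairs $([\ell],f)$, with $\ell$ in this set and $f$ the sum of the squares of a basis of $I_d$. They form an open subset of the real conormal bundle, which has dimension $\dim S_{2d}-1$. The form $f$ determines $[\ell]$, because an element of $\Sigma_d^\star$ that vanishes at $f$ must kill $I_dS_d$. So these forms $f$ fill a subset of $\partial\Sigma$ of full dimension. They lie in the irreducible dual variety, which is therefore a component.

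Conversely, let $W$ be a component. It is a hypersurface, and near some smooth real point it coincides with $\partial\Sigma$. Take a general such point $f$. The tangent hyperplane $\ell$ at $f$ is the only supporting hyperplane there, so $\ell$ is an extreme ray. By generality, $\ell$ is a smooth point of the dual variety $W^*$, and its Hilbert function $T$ is the generic one on $W^*$. By biduality, the conormal space $N$ of $W^*$ at $\ell$ contains $f$ and lies in $W$. So the real points of $N$ near $f$ are sums of squares killed by $\ell$, and $N\subseteq I_d\cdot I_d$. On the other hand, $W^*\subseteq\overline{\Gor(T)}$ gives $N\supseteq(I^2)_{2d}$. Hence \eqref{eq:criterion} holds, and $W^*=\overline{\Gor(T)}$ by dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
We begin with the number of components. Let $s\ge1$, and let $\mu_1\ge\dots\ge\mu_{2s+1}\ge0$ have sum $d-3s$. Take a general skew-symmetric matrix whose $(i,j)$ entry has degree $3+\mu_i+\mu_j$. Its submaximal Pfaffians have degrees $q_i=d-\mu_i$, and they generate a Gorenstein ideal of socle degree $2d$ \cite{BE}. This ideal is generated in degrees at most $d$, so it satisfies \eqref{eq:criterion}. By \eqref{eq:h}, the sequence $(h_0,\dots,h_d)$ is concave and ends with $(3s,s)$, so it is admissible. It also determines $\mu$. By Lemma \ref{lem:criterion}, distinct choices of $\mu$ give distinct components. For $s=\lceil d/5\rceil$ we have $d-3s\le2s$, so every partition of $d-3s$ can be used.

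For $d\le5$, the admissible sequences are
\[
1231;\qquad12331,\ 12341;\qquad123331,\ 123431,\ 123441,\ 123451,\ 123452 .
\]
Those ending in $31$ arise from the construction above with $s=1$. For $12341$, $123451$ and $123452$, the ideal vanishes below degree $d$, so \eqref{eq:criterion} holds. The sequence $123441$ is realized by Pfaffians of degrees $4,5,5,5,7$. The generator of degree $7$ cannot contribute to $(I^2)_{10}$, so \eqref{eq:criterion} holds again. Finally, \eqref{eq:criterion} holds for point evaluations, which give the discriminant. So the first conjecture is true for $d=3,4,5$, and the numbers of components are $2,3,6$.

Now let $d\ge6$, and consider the admissible sequence
\[
h=(1,2,\dots,d-2,\,d-2,\,d-2,\,1).
\]
Every Gorenstein ideal $I$ with this sequence has a minimal generator $F$ of degree $d-2$. By the symmetry of the Hilbert function,
\[
h_{d+2}-2h_{d+1}+h_d=3h_d-h_{d-1}=5-d<0 .
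\]
So by \eqref{eq:h}, $I$ also has a minimal generator $G$ of degree $d+2$.

The module $\Sym^2I$ is resolved by the Kustin--Ulrich complex \cite{KU}
\[
0\to\textstyle\bigwedge^2F_2\to(F_1\otimes F_2)/S\cdot\mathrm{id}\to\Sym^2F_1,
\]
where $F_2$ is identified with a twist of $F_1^*$. (The complex is exact away from the origin, where $\Phi$ has corank one, and hence exact by the acyclicity lemma.) So $\Sym^2I$ has positive depth. The kernel of $\Sym^2I\to I^2$ has finite length, so it is zero.

We therefore have a map $I^2\to\Sym^2(I/\mathfrak mI)$, where $\mathfrak m$ is the irrelevant ideal. It sends $I_d\cdot I_d$ into the symmetric square of the degree $d$ part. It sends $FG$ to a nonzero product of classes of degrees $d-2$ and $d+2$. Hence $FG\notin I_d\cdot I_d$, and \eqref{eq:criterion} fails for every such $I$. By Theorem \ref{thm:ternary} and Lemma \ref{lem:criterion}, this Hilbert function comes from an extreme ray but does not give a component.
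\end{proof}

\begin{thebibliography}{99}
\bibitem{BM} L. Baldi and B. Mourrain, \emph{Computing real radicals by moment optimization}, arXiv:2102.09367.
\bibitem{BaS} D. Bayer and M. Stillman, \emph{A criterion for detecting $m$-regularity}, Invent. Math. 87 (1987).
\bibitem{BGM} A. Bigatti, A. V. Geramita and J. Migliore, \emph{Geometric consequences of extremal behavior in a theorem of Macaulay}, Trans. Amer. Math. Soc. 346 (1994).
\bibitem{B12} G. Blekherman, \emph{Nonnegative polynomials and sums of squares}, J. Amer. Math. Soc. 25 (2012).
\bibitem{B15} G. Blekherman, \emph{Positive Gorenstein ideals}, Proc. Amer. Math. Soc. 143 (2015).
\bibitem{BCJ} G. Blekherman, J. Chen and J. Jung, \emph{Sums of squares, Hankel index and almost real rank}, arXiv:2108.06635.
\bibitem{BHORS} G. Blekherman, J. Hauenstein, J. C. Ottem, K. Ranestad and B. Sturmfels, \emph{Algebraic boundaries of Hilbert's SOS cones}, Compos. Math. 148 (2012).
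\bibitem{BS} G. Blekherman and R. Sinn, \emph{Extreme rays of Hankel spectrahedra for ternary forms}, J. Symbolic Comput. 79 (2017); arXiv:1406.1873.
\bibitem{BSiV} G. Blekherman, R. Sinn and M. Velasco, \emph{Do sums of squares dream of free resolutions?}, SIAM J. Appl. Algebra Geom. 1 (2017).
\bibitem{BSmV} G. Blekherman, G. G. Smith and M. Velasco, \emph{Sums of squares and varieties of minimal degree}, J. Amer. Math. Soc. 29 (2016).
\bibitem{BE} D. Buchsbaum and D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977).
\bibitem{CF} R. Curto and L. Fialkow, \emph{Solution of the truncated complex moment problem for flat data}, Mem. Amer. Math. Soc. 119 (1996).
\bibitem{DV} E. De Negri and G. Valla, \emph{The $h$-vector of a Gorenstein codimension three domain}, Nagoya Math. J. 138 (1995).
\bibitem{Die} S. Diesel, \emph{Irreducibility and dimension theorems for families of height 3 Gorenstein algebras}, Pacific J. Math. 172 (1996).
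\bibitem{Eis} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.
\bibitem{EGHP} D. Eisenbud, M. Green, K. Hulek and S. Popescu, \emph{Restricting linear syzygies: algebra and geometry}, Compos. Math. 141 (2005).
\bibitem{GLP} L. Gruson, R. Lazarsfeld and C. Peskine, \emph{On a theorem of Castelnuovo, and the equations defining space curves}, Invent. Math. 72 (1983).
\bibitem{Hil} D. Hilbert, \emph{\"Uber tern\"are definite Formen}, Acta Math. 17 (1893).
\bibitem{IK} A. Iarrobino and V. Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Math. 1721, Springer, 1999.
\bibitem{KU} A. Kustin and B. Ulrich, \emph{A family of complexes associated to an almost alternating map, with applications to residual intersections}, Mem. Amer. Math. Soc. 95 (1992).
\bibitem{MWZ} Y. Ma, C. Wang and L. Zhi, \emph{A certificate for semidefinite relaxations in computing positive dimensional real varieties}, arXiv:1212.4924.
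\bibitem{MR} R. Maggioni and A. Ragusa, \emph{The Hilbert function of generic plane sections of curves of $\PP^3$}, Invent. Math. 91 (1988).
\bibitem{Moore} J. D. Moore, \emph{Submanifolds of constant positive curvature I}, Duke Math. J. 44 (1977).
\bibitem{Otw} A. Otwinowska, \emph{Composantes de petite codimension du lieu de Noether--Lefschetz}, J. Algebraic Geom. 12 (2003).
\bibitem{Sal} P. Salberger, \emph{Counting rational points on projective varieties}, Proc. Lond. Math. Soc. 126 (2023).
\bibitem{Sch} C. Scheiderer, \emph{Sums of squares of regular functions on real algebraic varieties}, Trans. Amer. Math. Soc. 352 (2000).
\bibitem{Sinn} R. Sinn, \emph{Algebraic boundaries of convex semi-algebraic sets}, Res. Math. Sci. 2 (2015).
\end{thebibliography}

\end{document}
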